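\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\pagestyle{plain}
\title{A central limit theorem for Plancherel-Hecke measure, and a Greene-type description of Hecke insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global fluctuations of the \emph{Plancherel-Hecke measure} of [Thomas-Yong '08] in its critical regime, where the alphabet size is proportional to the square root of the word length. The result is the counterpart, for \emph{Hecke insertion}, of Kerov's central limit theorem for Plancherel measure, and it holds jointly for any finite number of word lengths. The limit is a Gaussian free field, corrected for the fixed lengths and multiplied by an explicit factor that varies from point to point. The proof rests on an exact identity in law, analogous to the theorem of [Greene '74], which expresses the whole growth of the diagram through disjoint lattice paths in an array of independent exponential weights.
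\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
Let $w=w_1w_2\cdots$ be a word whose letters are independent and uniform in $\{1,\ldots,q\}$. The {\tt Hecke} algorithm of \cite{BKSTY} turns the first $n$ letters into a Young diagram $\lambda^{(n)}={\tt Heckeshape}(w_1\cdots w_n)$. These diagrams grow inside the {\bf staircase}
\[\delta_q=\{(i,j): i,j\geq 1,\ i+j\leq q+1\}.\]
The law of $\lambda^{(n)}$ is the {\bf Plancherel-Hecke measure}
\[\mu_{n,q}(\lambda)=q^{-n}d^\lambda(q)e^\lambda(n).\]
Here $d^\lambda(q)$ counts {\bf increasing tableaux}: fillings of $\lambda$ by numbers in $\{1,\ldots,q\}$ that strictly increase along rows and columns. The number $e^\lambda(n)$ counts {\bf standard set-valued tableaux}: distributions of $1,\ldots,n$ among the boxes, with no box empty, in which each label is smaller than all labels to its right and below it.

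Thomas and Yong \cite{TY} introduced this measure. They proved that its first row and column are the lengths {\tt LIS} and {\tt LDS} of the longest strictly increasing and strictly decreasing subsequences. They proposed an asymptotic theory parallel to that of Plancherel measure, and identified $q\asymp\sqrt n$ as the regime where new behavior should occur. They also recorded two obstacles. There are no product formulas for $d^\lambda(q)$ and $e^\lambda(n)$, and they found no version of Greene's theorem \cite{Greene} to explain the remaining rows.

We show that a version of Greene's theorem does hold in law. We then use it to prove our main result, the analogue in the critical regime of Kerov's central limit theorem \cite{IO}.

\subsection{A Greene-type description of the growth}
Let the letters of $w$ arrive at the times of an independent Poisson process of rate $q$. Write $\lambda(t)$ for the diagram at time $t$, and $T_{ij}$ for the {\bf arrival time} of the box $(i,j)$.

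Separately, let $(\omega_{rs})_{r,s\geq1}$ be independent exponential variables of mean $1$. Let $G_k(a,b)$ be the largest total weight of $k$ disjoint up-right lattice paths in $[1,a]\times[1,b]$. Set $G_0=0$ and
\[x_k(a,b)=G_k(a,b)-G_{k-1}(a,b)\quad\text{for }1\leq k\leq\min(a,b),\]
with $x_k(a,b)=0$ for larger $k$. Thus $x(a,b)$ is the {\tt RSK} shape of the $a\times b$ array.

\begin{Theorem}\label{thm:greene}
For every $q$, the arrays
\[\big(T_{ij}\big)_{(i,j)\in\delta_q}\quad\text{and}\quad
\big(x_{q+2-i-j}(q+1-i,\,q+1-j)\big)_{(i,j)\in\delta_q}\]
have the same joint distribution.
\end{Theorem}

\begin{Example}
For $q=2$, the times $T_{11},T_{12},T_{21}$ are those at which the word first contains a letter, the subsequence $12$, and the subsequence $21$. The theorem matches them with
\[\min(\omega_{12},\omega_{21}),\qquad \omega_{11}+\omega_{21},\qquad \omega_{11}+\omega_{12}.\]
On either side, the smallest of the three numbers and the two following gaps are independent exponential variables of rates $2,1,1$.
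\end{Example}

\subsection{The central limit theorem}
We identify the box $(i,j)$ with the point $z=(\frac{i-1}q,\frac{j-1}q)$. Consider the triangle
\[\mathcal D=\{z=(z_1,z_2): z_1,z_2>0,\ z_1+z_2<1\}.\]
For $z\in\mathcal D$, take discs of radii $\sqrt{1-z_1}$ and $\sqrt{1-z_2}$. There is exactly one distance $\sqrt{\tau(z)}$ between their centers for which their union has area $\pi$. The two circles then cross, so there is a unique $\Omega=\Omega(z)$ in the upper half-plane with
\[|\Omega|^2=\frac{1-z_1}{\tau(z)},\qquad |\Omega-1|^2=\frac{1-z_2}{\tau(z)}.\]
The map $\Omega$ is a bijection from $\mathcal D$ onto the upper half-plane, since $\Omega$ determines the two discs up to scale. Let $\theta=\theta(z)\in(0,\pi)$ be the angle at $\Omega$ of the triangle with vertices $0,1,\Omega$.

The function $\tau$ has range $(0,2)$. Let $\mathcal C_{\tau_0}$ be its level curve at height $\tau_0$, equipped with the measure $d\mathfrak m=|d(z_2-z_1)|$. Throughout, primed quantities refer to a second point $z'$.

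\begin{Theorem}\label{thm:main}
Fix $0<\tau_1<\cdots<\tau_R<2$ and continuous functions $f_1,\ldots,f_R$ with compact support in $\mathcal D$. Let $q\to\infty$ with $n_r/q^2\to\tau_r$, and put
\[X_r=\frac1q\sum_{z\in\lambda^{(n_r)}}f_r(z).\]
Then $(X_r-EX_r)_{r\leq R}$ converges in distribution to a centered Gaussian vector. The covariance of its coordinates $r$ and $s$ is
\[\int_{\mathcal C_{\tau_r}}\int_{\mathcal C_{\tau_s}}
\frac{f_r(z)\,f_s(z')}{(\pi+\theta)(\pi+\theta')}
\left(\frac12\log\left|\frac{\Omega-\overline{\Omega'}}{\Omega-\Omega'}\right|
-\min(\tau_r,\tau_s)\im\Omega\,\im\Omega'\right)d\mathfrak m(z')\,d\mathfrak m(z).\]
\end{Theorem}

The case $R=1$ is a statement about the measure $\mu_{n,q}$ itself.

\subsection{Remarks on Theorems~\ref{thm:greene} and~\ref{thm:main}}
The proof shows in passing that the boundary of $\lambda^{(n_r)}$ approaches $\mathcal C_{\tau_r}$; see \eqref{eq:local}. For $\tau_r\leq1$ this curve meets the axes at $2\sqrt{\tau_r}-\tau_r$, in agreement with the asymptotics of $E({\tt LIS})$ in the appendix of \cite{TY}.

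Theorem~\ref{thm:main} describes how the number of boxes on each diagonal fluctuates. The logarithm is a multiple of the covariance of the Dirichlet Gaussian free field in the coordinate $\Omega$. The subtracted term accounts for the fixed word lengths. As $\tau\to0$ we have $\theta\to0$ and $\Omega\approx\tau^{-1/2}e^{\mathrm i\phi}$, and the kernel on a single curve tends to Kerov's kernel
\[\frac1{\pi^2}\sum_{m\geq2}\frac{\sin m\phi\,\sin m\phi'}{m}.\]
The new feature is the amplitude $\pi/(\pi+\theta)$. It tends to $1$ at the axes and to $\frac12$ at the long side of the staircase.

Our estimates are not uniform up to the boundary of $\mathcal D$, so we leave the following open.

\begin{Problem}
Extend Theorem~\ref{thm:main} to functions that do not vanish near the boundary, and in particular to the size $|\lambda^{(n)}|$.
\end{Problem}

\subsection{Further comparisons with the literature}
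Kerov's theorem was extended to Schur-Weyl measures by M\'eliot \cite{Meliot}, and to the Plancherel growth process by Raposo \cite{Raposo}. Those results use characters of the symmetric group. The relation of $\mu_{n,q}$ to Grothendieck polynomials is developed in \cite{Yel}.

The closest work is that of Gavrilova and Petrov \cite{GP}. They study a different measure built from Grothendieck polynomials, show that it is not determinantal, and obtain its limit shape by realizing it as a cross-section of a Schur process. They ask for its Gaussian fluctuations. The idea of a cross-section is theirs, and Theorem~\ref{thm:greene} and Proposition~\ref{prop:flag} are descriptions of that kind.

The array in Theorem~\ref{thm:greene} retains just one coordinate from each $x(a,b)$, and it involves rectangles that do not lie on a common Schur process. Known central limit theorems for linear statistics, such as \cite{DP}, therefore do not apply to it. A position-dependent amplitude like ours was predicted for interacting vertex models in \cite{GBDJ}. The growth of $\lambda(t)$ is a continuous-time relative of the five-vertex model \cite{dGKW}.

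For $i+j=q+1$, Theorem~\ref{thm:greene} involves ordinary last passage times. The same vector describes the finishing times of the oriented swap process, as conjectured in \cite{BCGR} and proved by Zhang \cite{Zhang}.

\subsection{Summary and organization}
Section~2 proves Theorem~\ref{thm:greene} and gives a second description of $\lambda(t)$. Section~3 shows that, between them, the two descriptions give an exact formula for every pair of boxes. Section~4 analyzes a single box. In Section~5 we compute the covariance, obtain joint normality from convexity, and prove Theorem~\ref{thm:main}.

From now on we attach to the box $(i,j)$ the numbers
\[a=q+1-i,\qquad b=q+1-j,\qquad k=a+b-q.\]

\section{Tableau combinatorics and the proof of Theorem~\ref{thm:greene}}

We need only one property of {\tt Hecke}; see \cite{BKSTY} and \cite[Section~2]{TY}.
\begin{itemize}
\item[(H)] Each standard set-valued tableau $Q$ of shape $\lambda$ is the recording tableau of exactly $d^\lambda(q)$ words. For these words, $\lambda^{(m)}$ consists of the boxes of $Q$ that contain a label at most $m$.
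\end{itemize}

\subsection{The density of the arrival times}
Let $\mathcal O_q$ be the cone of nonnegative arrays on $\delta_q$ that weakly increase along rows and columns.

\begin{Lemma}\label{lem:density}
The array $T$ has density $e^{-\mathcal H_q}$ on $\mathcal O_q$, where
\[\mathcal H_q(T)=\sum_{\delta_q}T_{ij}-\sum_{\delta_{q-1}}\min(T_{i+1,j},T_{i,j+1}).\]
In particular, each $T_{ij}$ has a log-concave density.
\end{Lemma}
\begin{proof}
Work on the event $\lambda(t)=\delta_q$. Each word, together with its arrival times in $[0,t]$, has density $e^{-qt}$. Since $d^{\delta_q}(q)=1$, property (H) identifies such data with set-valued tableaux of shape $\delta_q$ having real labels.

The smallest labels are the $T_{ij}$. The other labels of a box form an arbitrary finite subset of an interval. This interval is $(T_{ij},\min(T_{i+1,j},T_{i,j+1}))$ for a box of $\delta_{q-1}$, and $(T_{ij},t)$ for each of the $q$ remaining boxes. Integrating over finite subsets of an interval of length $l$ gives $e^l$. The product of all these factors with $e^{-qt}$ is $e^{-\mathcal H_q}$, and we let $t\to\infty$.

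Finally, $\mathcal H_q$ is convex, so Pr\'ekopa's theorem gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greene}}
We use the local rules for {\tt RSK} \cite{Hopkins,OSZ}: for $k\geq 2$,
\begin{align*}
x_1(a,b)&=\max\big(x_1(a-1,b),x_1(a,b-1)\big)+\omega_{ab},\\
x_k(a,b)&=\max\big(x_k(a-1,b),x_k(a,b-1)\big)\\
&\qquad+\min\big(x_{k-1}(a-1,b),x_{k-1}(a,b-1)\big)-x_{k-1}(a-1,b-1).
\end{align*}
Let $A$ be the second array of the theorem, and let $U$ be the same array for $q-1$. Put $m_{ij}=\max(U_{i-1,j},U_{i,j-1})$, with $U=0$ in row and column $0$. The rules become
\begin{equation}\label{eq:toggle}
A_{ij}=\begin{cases}m_{ij}+\omega_{ab}&\text{if }i+j=q+1,\\
m_{ij}+\min(A_{i+1,j},A_{i,j+1})-U_{ij}&\text{if }i+j\leq q.\end{cases}
\end{equation}
This is a form of piecewise-linear rowmotion; compare \cite{JL}.

Assume inductively that $U$ depends only on the weights with $a+b\leq q$, and has density $e^{-\mathcal H_{q-1}}$. The first line of \eqref{eq:toggle} extends $U$ to an arbitrary point of $\mathcal O_q$, using $q$ new weights. The second line, applied in order of decreasing $i+j$, reflects each entry within the interval allowed by its neighbors. Hence $(U,\text{new weights})\mapsto A$ is a volume-preserving bijection onto $\mathcal O_q$.

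Let $\Sigma_0$ be the sum of the new weights. By \eqref{eq:toggle},
\[\mathcal H_q(A)=\Sigma_0+\sum_{\delta_q}m_{ij}-\sum_{\delta_{q-1}}U_{ij}.\]
Writing each maximum as a sum minus a minimum gives
\[\sum_{\delta_q}m_{ij}=2\sum_{\delta_{q-1}}U_{ij}-\sum_{\delta_{q-2}}\min(U_{i+1,j},U_{i,j+1}).\]
Thus $\mathcal H_q(A)=\Sigma_0+\mathcal H_{q-1}(U)$, so $A$ has density $e^{-\mathcal H_q}$. Now apply Lemma~\ref{lem:density}.\qed

\subsection{A second description}
Consider the version of Schensted insertion in which a letter entering a row displaces the leftmost entry greater than \emph{or equal to} it. This is the transpose of column insertion. Its insertion tableau $P$ increases strictly along rows and weakly down columns. Apply it to the Poisson word. Let $\kappa(a,t)$ be the conjugate of the shape formed at time $t$ by the entries at most $a$. This partition has at most $a$ rows and depends only on the letters at most $a$.

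\begin{Proposition}\label{prop:flag}
As processes in $t$, the diagrams $\lambda(t)$ and
$\{(i,j)\in\delta_q:\kappa_j(q+1-i,t)\geq i\}$ have the same law.
\end{Proposition}
\begin{proof}
Call an entry in row $i$ of $P$ {\bf flagged} if it is at most $q+1-i$. The second diagram is the shape of the flagged entries. Adding $i-1$ to row $i$ shows that there are $d^\lambda(q)$ flagged tableaux of shape $\lambda$.

During an insertion the displaced letters weakly increase. Let $i$ be the last row in which the entering letter $l$ is flagged. Above row $i$, flagged entries replace flagged entries. Below row $i$, the flagged part does not change. In row $i$ there are two cases.
\begin{itemize}
\item[(A)] The letter $l$ exceeds all flagged entries, and creates a new flagged corner.
\item[(B)] The letter $l$ displaces a flagged entry. By the choice of $i$, that entry is $q+1-i$, so its box is an existing corner of the flagged shape.
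\end{itemize}
Record the number of the step in this corner.

The step can be undone uniquely from any flagged tableau, any corner, and either choice of case. Perform the usual reverse insertion from the corner and, in case (B), refill that box with $q+1-i$. The result is a flagged tableau, because all entries that move are at most $l\leq q+1-i$.

So words correspond bijectively to pairs consisting of a flagged tableau and a standard set-valued tableau of the same shape. This algorithm therefore also satisfies (H), which determines the law of the sequence of shapes.
\end{proof}

The enumeration behind this proof is that of Lenart's Schur expansion of Grothendieck polynomials \cite{Lenart}; see also \cite{Buch}.

\section{Orthogonal expansions and pairs of boxes}

\subsection{Changing the rates}
Given $y=(y_1,\ldots,y_a)$, let $\Prob_y$ and $E_y$ refer to either of two modified models. In the first, the weights $\omega_{rs}$ in row $r$ have rate $y_r$. In the second, the letter $r$ arrives at rate $y_r$.

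In the first model, $x(a,b)$ is distributed as the spectrum of $W=XX^*$. Here $X$ is an $a\times b$ matrix of independent complex Gaussians, with variance $1/y_r$ in row $r$ \cite{DW}. In the second model, {\tt RSK} gives, with $h_l=\kappa_l+a-l$,
\begin{equation}\label{eq:charlier}
\Prob_y(\kappa(a,t)=\kappa)=e^{-t\sum y_r}\,s_\kappa(y)\,\det\left[\frac{t^{h_l-s}}{(h_l-s)!}\right]_{1\leq l\leq a,\ s=a-1,\ldots,0}.
\end{equation}

The next identity is of the type studied in \cite{BO}.

\begin{Lemma}\label{lem:dual}
For every box and every $y$, we have $\Prob_y(\kappa_j(a,t)\geq i)=\Prob_y(x_k(a,b)\leq t)$.
\end{Lemma}
\begin{proof}
The two events are $\#\{l\leq a:h_l\geq b\}\geq j$ and $\#\{l\leq a:x_l\leq t\}\geq j$. We claim that both counts have the generating function, in a variable $\eta$,
\[\det\Big[y_r^s\big(1+(\eta-1)\Prob({\rm Poisson}(ty_r)\geq b-s)\big)\Big]\Big/\det[y_r^s],\]
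where $1\leq r\leq a$ and $0\leq s<a$.

For the first count, apply the Cauchy-Binet formula to \eqref{eq:charlier}. For the second, the Harish-Chandra formula shows that the nonzero $x_l$ have density proportional to
\[\det[e^{-y_rx_l}]\,\det[x_l^{b-1-s}]_{0\leq s<\min(a,b)}.\]
When $b<a$, the first matrix is completed by the columns $y_r^{s-b}$ for $b\leq s<a$, and the zero eigenvalues contribute $\eta^{a-b}$. Now use the integral form of Cauchy-Binet, together with
\[\int_0^t e^{-yx}\frac{x^{m-1}}{(m-1)!}\,dx=y^{-m}\Prob({\rm Poisson}(ty)\geq m).\qedhere\]
\end{proof}

\subsection{The expansions}
Put $u_r=y_r-1$ and $v_r=1/y_r-1$. For a partition $\nu$, let $(a)_\nu=\prod_{(r,s)\in\nu}(a+s-r)$. The following lemma recalls the multivariate Laguerre and Charlier polynomials; compare \cite{BF}.

\begin{Lemma}\label{lem:basis}
For $y$ near $(1,\ldots,1)$, the likelihood ratios of $x(a,b)$ and of $\kappa(a,t)$ under $\Prob_y$ are, respectively,
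\[\sum_\nu s_\nu(v)L_\nu\qquad\text{and}\qquad\sum_\nu s_\nu(u)C_\nu .\]
Here $\nu$ has at most $\min(a,b)$ rows, respectively at most $a$ rows. The functions $L_\nu$ and $C_\nu$ form orthogonal bases of the two $L^2$ spaces, and
\[\|L_\nu\|^2=(b)_\nu/(a)_\nu,\qquad \|C_\nu\|^2=t^{|\nu|}/(a)_\nu.\]
\end{Lemma}
\begin{proof}
For a homogeneous polynomial $F$ in standard Gaussians, let $\wick F$ be its projection onto the Wiener chaos of its degree. Set $L_\nu=\wick{s_\nu(W)}/(a)_\nu$. These functions span the symmetric polynomials of the spectrum.

The likelihood ratio of the matrix $X$ is $\wick{\exp\sum_r v_rW_{rr}}$. Entry by entry, this is the generating function of the Laguerre polynomials. The average of the exponential over unitary conjugations of $W$ is $\sum_\nu s_\nu(v)s_\nu(W)/(a)_\nu$, which gives the first expansion.

For $v\geq0$, write $X=X_0+X_1$ with $X_0$ standard and $X_1$ independent of it. Averaging over $X_0$ removes the colons, so by \cite{HSS}
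\[E_y\wick{s_\nu(W)}=Es_\nu(X_1X_1^*)=(b)_\nu s_\nu(v).\]
Comparing this with the expansion gives orthogonality and the norms.

For words, write $y^he^{-t(y-1)}=\sum_m u^mc_m(h)$. The $c_m$ are the Charlier polynomials. They are orthogonal for ${\rm Poisson}(t)$, with squared norms $t^m/m!$. Cauchy-Binet gives the second expansion, with $C_\nu=\det[c_{\nu_r+a-r}(h_l)]/s_\kappa(1^a)$. At $y=1$ the measure \eqref{eq:charlier} is proportional to $s_\kappa(1^a)^2\prod_l t^{h_l}/h_l!$. A second use of Cauchy-Binet gives orthogonality and the norms.
\end{proof}

For a function $F$ of $x(a,b)$, let $F_\nu=E(FL_\nu)$. For a function of $\kappa(a,t)$, let $F_\nu=E(FC_\nu)$. Thus the $F_\nu$ are the Schur coefficients of $E_yF$, in the variables $v$ and $u$ respectively.

\begin{Proposition}\label{prop:pair}
Let $a'\leq a$, $b\leq b'$ and $t\leq t'$. For square integrable $F$ and $F'$,
\begin{align}
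E\big[F(x(a,b))\,F'(x(a',b'))\big]&=\sum_\nu \frac{(a')_\nu}{(b')_\nu}F_\nu F'_\nu,\label{eq:pairL}\\
E\big[F(\kappa(a,t))\,F'(\kappa(a',t'))\big]&=\sum_\nu \frac{(a')_\nu}{(t')^{|\nu|}}F_\nu F'_\nu.\label{eq:pairC}
\end{align}
The sums run over the partitions allowed at both sets of parameters.
\end{Proposition}
\begin{proof}
On the $a\times b'$ array, {\tt RSK} is a volume-preserving bijection onto pairs of interlacing patterns $(x(r,b'))_{r\leq a}$ and $(x(a,s))_{s\leq b'}$ with a common last row \cite{OSZ}. The density depends only on that row. So, given the second pattern, the first is uniform.

Let $\Lambda$ be the likelihood ratio of this array when its first $a'$ rates are changed. It depends only on the sizes $|x(r,b')|$ with $r\leq a'$. Hence $\Lambda$ and $F$ are independent given $x(a',b')$, and
\[E\big[F\cdot E(\Lambda\mid x(a',b'))\big]=E(F\Lambda)=E_{(y_1,\ldots,y_{a'},1,\ldots,1)}F.\]
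Comparing coefficients gives $E(FL'_\nu)=F_\nu$. Expanding $F'$ in the basis $L'_\nu$ proves \eqref{eq:pairL}.

The same argument proves \eqref{eq:pairC}, using the insertion and recording tableaux at time $t'$ of the letters at most $a$.
\end{proof}

Let $P_m$ denote the projection onto the basis elements with $|\nu|=m$. By Proposition~\ref{prop:pair}, components of different degrees are uncorrelated. In orthonormal bases, the weights in \eqref{eq:pairL} and \eqref{eq:pairC} become
\begin{equation}\label{eq:contract}
\sqrt{\frac{(a')_\nu(b)_\nu}{(a)_\nu(b')_\nu}}\leq e^{-D\min(|\nu|,q)/4q}
\qquad\text{and}\qquad
\sqrt{\frac{(a')_\nu\,t^{|\nu|}}{(a)_\nu\,(t')^{|\nu|}}}\leq\Big(\frac t{t'}\Big)^{|\nu|/2}.
\end{equation}
Here $D=(a-a')+(b'-b)$ and $a,b'\leq q$. The first bound holds because each box of $\nu$ contributes a factor at most $e^{-D/(q+|\nu|)}$ under the root.

If one box lies southwest of another, then \eqref{eq:pairL} applies through Theorem~\ref{thm:greene}. If it lies southeast, then \eqref{eq:pairC} applies through Proposition~\ref{prop:flag}.

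\section{Analysis of a single box}

Fix a compact convex set $\mathcal K\subset\mathcal D$ whose interior contains the supports of the $f_r$. All estimates below are uniform over boxes in $\mathcal K$. By Theorem~\ref{thm:greene} we may take $T=T_z=x_k(a,b)$. An unmarked norm is the $L^2$ norm.

\subsection{Input from random matrix theory}
The Marchenko-Pastur density of total mass $\min(a,b)$ is
\[\rho(t)=\frac{\sqrt{(4ab-(t-a-b)^2)_+}}{2\pi t}.\]
Let $\mathcal A$ be the area of the union of two crossing discs with radii $\sqrt a,\sqrt b$ and centers $\sqrt t$ apart. In the triangle formed by the centers and a crossing point, let $\theta_0,\theta_1$ be the angles at the centers. The lengths of the exposed arcs and of the common chord give
\[\partial_a\mathcal A=\pi-\theta_0,\qquad\partial_b\mathcal A=\pi-\theta_1,\qquad\partial_t\mathcal A=\pi\rho(t).\]
Hence $\int_t^\infty\rho=a+b-\mathcal A/\pi$. The classical location of $x_k$ is therefore $\gamma=\gamma_z=q\tau(z)$, and
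\begin{equation}\label{eq:geometry}
\begin{gathered}
\gamma=a+b-2\sqrt{ab}\cos\theta,\qquad \pi\rho(\gamma)=\im\Omega=\frac{\sqrt{ab}\sin\theta}{\gamma},\\
\partial_1\tau>0,\qquad\partial_2\tau>0,\qquad \partial_1\tau+\partial_2\tau=\frac{\pi+\theta}{\im\Omega}.
\end{gathered}
\end{equation}

Put $\sigma^2=\log q/(2\pi^2\rho(\gamma)^2)$. Su \cite{Su} proved that $(x_k-\gamma)/\sigma$ converges to a standard normal variable whenever $a/b$ has a limit in $(0,\infty)$ and $k/\min(a,b)$ has a limit in $(0,1)$. Passing to subsequences shows that this is uniform on $\mathcal K$. Log-concave densities that converge weakly to the normal density $\mathsf n$ also converge uniformly with any exponential weight \cite[Proposition~2]{CS}. So, by Lemma~\ref{lem:density}, the density of $T$ at $t$ is
\begin{equation}\label{eq:local}
\frac1\sigma\left(\mathsf n\Big(\frac{t-\gamma}\sigma\Big)+o(1)\,e^{-|t-\gamma|/\sigma}\right),\quad\text{uniformly in }t.
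\end{equation}
In particular $\Var T=O(\log q)$.

Write $\hat x=(x-a-b)/(2\sqrt{ab})$, and let $l$ run over the nonzero eigenvalues. Outside an event of probability at most $e^{-\sqrt q}$,
\begin{equation}\label{eq:good}
\sup_t\Big|\#\{l:x_l>t\}-\int_t^\infty\rho\Big|\leq q^{9/10},\quad \max_l|\hat x_l|\leq1+q^{-1/10},\quad |T-\gamma|\leq q^{9/10}.
\end{equation}
For the first bound, the expected count is within $O(q^{5/6})$ of the integral \cite[Theorem~8.10]{BS}. Changing one row of $X$ changes the count by at most one, so the bounded differences inequality applies. For the second, an extreme eigenvalue leaves the support of $\rho$ by $\eta q$, for small $\eta$, with probability at most $2qe^{-c\eta^2q}$ \cite[Section~7]{HT}. The third follows from \eqref{eq:local}.

\subsection{The low degree part of an arrival time}
Let $V_m$ be the space of symmetric polynomials of degree at most $m$ in the eigenvalues. Let $\mathcal N=\sum_m mP_m$, which is half the Ornstein-Uhlenbeck number operator of $X$. Gaussian integration by parts gives
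\begin{equation}\label{eq:ibp}
E(F\,\mathcal N\Psi)=E\,\Gamma(F,\Psi),\qquad \Gamma(F,\Psi):=\sum_lx_l\,\partial_lF\,\partial_l\Psi.
\end{equation}
This holds for $\Psi\in V_m$ and any smooth function $F$ of the ordered eigenvalues whose gradient has polynomial growth.

Let $N=\lfloor q^{\epsilon_0}\rfloor$. We write $\varepsilon$ for any quantity that is $O(N^Cq^{-1/10})$ with an absolute constant $C$. Only finitely many such constants occur. We fix $\epsilon_0\in(0,\frac1{20})$ so small that always $\varepsilon=O(q^{-1/20})$.

Let $\mathsf T_m$ and $\mathsf U_m$ be the Chebyshev polynomials, whose role in Wishart fluctuations is well known \cite{KMS}. Let $p_m$ be the power sum. For $1\leq m\leq N$ define
\[\xi_m=2\sum_l\mathsf T_m(\hat x_l)-E\Big(2\sum_l\mathsf T_m(\hat x_l)\Big),\qquad
\eta_m=\frac{\wick{p_m(W)}}{(ab)^{m/2}},\qquad
\beta_m=\frac{(-1)^{m-1}\sin m\theta}{m\im\Omega}.\]
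Comparing terms of top degree shows that $P_m\xi_m=\eta_m$.

We have $\partial_l\xi_m=m\,\mathsf U_{m-1}(\hat x_l)/\sqrt{ab}$. In the variable $\hat x$, the measure $x\rho(x)\,dx/(ab)$ is the semicircle law, for which the $\mathsf U_{m-1}$ are orthonormal. On the range in \eqref{eq:good}, these polynomials and their derivatives are $O(N^C)$. So, on the event \eqref{eq:good}, using \eqref{eq:geometry},
\begin{equation}\label{eq:gram}
\Gamma(\xi_m,\xi_{m'})=m^2\mathbf 1_{m=m'}+\varepsilon,\qquad \Gamma(T,\xi_m)=m^2\beta_m+\varepsilon .
\end{equation}
Both left sides are always at most $(C+Cx_1/q)^{3N}$ in absolute value, and $N^2=o(\sqrt q)$. Hence \eqref{eq:gram} also holds in $L^{2N+2}$. The $L^p$ Gaussian Poincar\'e inequality then gives $\|\xi_m\|_{2N+2}=O(N^C)$.

By H\"older's inequality and hypercontractivity, for $\Psi\in V_N$,
\begin{equation}\label{eq:holder}
\|\Psi F\|\leq\|\Psi\|_{2+2/N}\|F\|_{2N+2}\leq e^2\|\Psi\|\,\|F\|_{2N+2}.
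\end{equation}
Each $\Psi\in V_m$, for $m\leq N$, is uniquely a polynomial in $\xi_1,\ldots,\xi_m$. Write $\Psi_{[m]}=\partial\Psi/\partial\xi_m$. The chain rule and \eqref{eq:ibp}--\eqref{eq:holder} give
\begin{equation}\label{eq:energy}
E(\Psi\,\mathcal N\Psi)=(1+\varepsilon)\sum_m m^2\|\Psi_{[m]}\|^2\qquad(\Psi\in V_N).
\end{equation}

\begin{Lemma}\label{lem:fourier}
For $1\leq m\leq N$ we have, in $L^2$,
\[\xi_m=\eta_m+\varepsilon,\qquad \mathcal N\xi_m=m\xi_m+\varepsilon,\qquad P_mT=\beta_m\eta_m+\varepsilon.\]
Consequently $\|P_mT\|^2\leq C/m$.
\end{Lemma}
\begin{proof}
For $\Psi\in V_{m-1}$, equations \eqref{eq:ibp}, \eqref{eq:gram} and \eqref{eq:energy} give $E(\xi_m\mathcal N\Psi)=\varepsilon\|\Psi\|$. On centered polynomials, $\mathcal N^{-1}$ preserves the degree and has norm at most $1$. So $\|P_{<m}\xi_m\|=\varepsilon$, which proves the first two claims.

In the same way, for every $\Psi\in V_N$,
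\[E\Big[\Big(T-\sum_{m\leq N}\beta_m\xi_m\Big)\mathcal N\Psi\Big]=\varepsilon\|\Psi\|.\]
This proves the third claim. Finally, $\|\eta_m\|^2=m+\varepsilon$ by \eqref{eq:energy}, and $|\beta_m|\leq C/m$.
\end{proof}

We will use the second claim in the form
\begin{equation}\label{eq:stein}
E(F\xi_m)=\tfrac1m E\,\Gamma(F,\xi_m)+\varepsilon\|F\|.
\end{equation}

\subsection{The low degree part of an indicator}
To study one diagram, rather than an average over time, we must linearize the indicator of $T\leq t$. Fix a smooth decreasing function $g$ that equals $1$ on $(-\infty,t]$ and $0$ on $[t+1/N,\infty)$, with $g',g''=O(N^2)$. Set
\[\Delta=\Delta_z=g(T)-Eg(T)-Eg'(T)\cdot(T-ET),\qquad M=\lceil\log^3q\rceil.\]

\begin{Lemma}\label{lem:indicator}
Uniformly in $t$,
\[\|\Delta\|\leq Ce^{-|t-\gamma|/2\sigma}\qquad\text{and}\qquad\|P_{\leq M}\Delta\|\leq C\,\frac{(\log\log q)^2}{\log q}.\]
\end{Lemma}
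\begin{proof}
The first bound follows from \eqref{eq:local}.

For $\Phi\in V_M$, let $\Psi=\mathcal N^{-1}(\Phi-E\Phi)$ and $K\Phi=\sum_m m^2\beta_m\Psi_{[m]}\in V_M$. By \eqref{eq:ibp}, \eqref{eq:gram} and \eqref{eq:energy}, for smooth $h$,
\begin{equation}\label{eq:K}
\Cov(h(T),\Phi)=E\big(h'(T)K\Phi\big)+\varepsilon\|h'\|_\infty\|\Phi\|.
\end{equation}
If $\Phi$ has components only in degrees in $(m/2,m]$, then Cauchy-Schwarz and \eqref{eq:energy} give
\[\|K\Phi\|^2\leq Cm\,E(\Psi\,\mathcal N\Psi)\leq 2C\|\Phi\|^2.\]
Summing over dyadic blocks yields $\|K\|\leq C\log M$.

Apply \eqref{eq:K} to the pairs $(g,\Phi)$, $(g',K\Phi)$ and $({\rm id},\Phi)$. We obtain
\[E(\Delta\Phi)=E\big(g''(T)Z\big)+\varepsilon\|\Phi\|,\qquad Z=K^2\Phi\in V_M.\]
It remains to show that $|E(g''(T)Z)|\leq C\|Z\|/\log q$.

As in the Mermin-Wagner argument, we move $T$ at small cost by using many scales, all of them invisible to $Z$. Let
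\[J=\sum_{M<m\leq N}m\beta_m^2,\qquad \Sigma=\frac1J\sum_{M<m\leq N}\beta_m\xi_m,\qquad \Xi=\frac1J\sum_{M<m\leq N}\frac{\beta_m}m\xi_m .\]
Since $\theta$ stays away from $0$ and $\pi$, we have $J\geq c\log q$. By \eqref{eq:gram},
\[\Gamma(T,\Xi)=1+\varepsilon,\qquad\Gamma(\Sigma,\Xi)=J^{-1}+\varepsilon,\qquad\Gamma(\xi_m,\Xi)=\varepsilon\quad(m\leq M).\]
By \eqref{eq:stein}, $E(F\Sigma)=E\,\Gamma(F,\Xi)+\varepsilon\|F\|$.

Taking $F=\Sigma$ and $F=\Sigma^3$ gives $E\Sigma^4=3J^{-2}+\varepsilon$. Next take $F=g'(T)Z$ and $F=g(T)Z\Sigma$, bounding the errors by \eqref{eq:holder} and \eqref{eq:energy}. This gives
\[E\big(g''(T)Z\big)=E\big(g'(T)Z\Sigma\big)+\varepsilon\|Z\|=E\big(g(T)Z(\Sigma^2-J^{-1})\big)+\varepsilon\|Z\|.\]
By Cauchy-Schwarz, the right side is $O(\|Z\|/J)$.
\end{proof}

\section{Covariance, convexity and the proof of Theorem~\ref{thm:main}}

\subsection{The covariance of two arrival times}

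\begin{Proposition}\label{prop:cov}
Fix $\delta>0$. Uniformly over boxes $z,z'\in\mathcal K$ with $|z-z'|\geq\delta$,
\[\Cov(T_z,T_{z'})=\frac1{2\im\Omega\,\im\Omega'}\log\left|\frac{\Omega-\overline{\Omega'}}{\Omega-\Omega'}\right|+o(1).\]
\end{Proposition}
\begin{proof}
Let $\widehat T$ be the point of $I=[\gamma-\log^2q,\gamma+\log^2q]$ nearest to $T$. By \eqref{eq:local}, $\|T-\widehat T\|$ is smaller than every power of $q$. Let $M_1=\lceil B\log\log q\rceil$, where $B$ is a large constant depending on $\delta$.

Put $\zeta=1-1/\Omega=\sqrt{b/a}\,e^{\mathrm i\theta}$. The formula $E_y\wick{s_\nu(W)}=(b)_\nu s_\nu(v)$ and Lemma~\ref{lem:fourier} show that, in degrees at most $M_1$,
\begin{equation}\label{eq:response}
E_y\widehat T-E\widehat T\approx\sum_m\beta_m(b/a)^{m/2}p_m(v)=\frac1{\im\Omega}\sum_r\im\log(1+\zeta v_r).
\end{equation}
Here $\approx$ means that every Schur coefficient of the difference is $O(q^{-c})$.

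Since $1+\zeta v_r=(1+u_r/\Omega)/(1+u_r)$, we also have
\begin{equation}\label{eq:response2}
E_y\widehat T-E\widehat T\approx\frac1{\im\Omega}\sum_r\im\log(1+u_r/\Omega)
\end{equation}
in the variables $u$. Indeed, passing through the power sum basis shows that this substitution increases the errors by a factor at most $e^{O(M_1^2)}=q^{o(1)}$.

We will use the Hall inner product $\langle p_m,p_m\rangle=m$ and the identity
\begin{equation}\label{eq:log}
\sum_{m\geq1}\frac{\im(\alpha_1^m)\im(\alpha_2^m)}m=\frac12\log\left|\frac{1-\alpha_1\alpha_2}{1-\alpha_1\overline{\alpha_2}}\right|\qquad(|\alpha_1\alpha_2|<1).
\end{equation}
After exchanging the two boxes if necessary, $i\leq i'$.

\emph{Case $j\geq j'$.} Apply \eqref{eq:pairL} to $\widehat T$ and $\widehat T'$. By \eqref{eq:contract}, the degrees above $M_1$ contribute $O(e^{-\delta M_1/4}\log q)=o(1)$. In the other degrees,
\[(a')_\nu/(b')_\nu=|\zeta'|^{-2|\nu|}\big(1+O(M_1^2/q)\big).\]
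Now use \eqref{eq:response} and \eqref{eq:log}, with $\alpha_1=\zeta$ and $\alpha_2=1/\overline{\zeta'}$. This gives the claim, because $|\zeta-\overline{\zeta'}|/|\zeta-\zeta'|$ is invariant under real M\"obius maps.

\emph{Case $j<j'$.} Here $\gamma'-\gamma\geq c\delta q$, so $I'$ lies to the right of $I$. We have
\[\Cov(\widehat T,\widehat T')=\int_I\int_{I'}\Cov(\mathbf 1_{T\leq t},\mathbf 1_{T'\leq t'})\,dt'\,dt.\]
By Proposition~\ref{prop:flag}, the integrand is given by \eqref{eq:pairC} without the term $\nu=\emptyset$. By \eqref{eq:contract}, the degrees above $M_1$ contribute $O(e^{-c\delta M_1}\log^4q)=o(1)$. In the other degrees, replacing $(a')_\nu/(t')^{|\nu|}$ by $(a'/\gamma')^{|\nu|}=|\Omega'|^{2|\nu|}$ costs $q^{-1+o(1)}$.

The two integrals now separate. By Lemma~\ref{lem:dual}, they produce the Schur coefficients in $u$ of $-E_y\widehat T$ and $-E_y\widehat T'$. Use \eqref{eq:response2} and \eqref{eq:log}, with $\alpha_1=1/\Omega$ and $\alpha_2=\overline{\Omega'}$.

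In both cases $|\alpha_1\alpha_2|\leq1-c\delta$, so the tail of \eqref{eq:log} beyond $M_1$ is $o(1)$.
\end{proof}

\subsection{Convex functions of Gaussian variables}
Section~3 does not cover three or more boxes in general position. For these we use the next lemma, whose conclusion resembles the Peccati-Tudor theorem \cite{PT}. Combining convexity with the Bou\'e-Dupuis formula is an idea taken from Chen \cite{Chen}.

Call a sequence of random variables {\bf asymptotically Gaussian} if all its subsequential limit laws are Gaussian, possibly degenerate.

\begin{Lemma}\label{lem:convex}
For each $q$, let $\mathcal F_q$ be a finite family of centered convex $L$-Lipschitz functions of a standard Gaussian vector, with $L$ fixed. Suppose every sequence $F_q\in\mathcal F_q$ is asymptotically Gaussian. If $H=\sum_{F\in\mathcal F_q}c_FF$ with $\sum|c_F|$ bounded, then
\[\log Ee^{H}=\tfrac12\Var H+o(1).\]
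In particular, $H$ is asymptotically Gaussian.
\end{Lemma}
\begin{proof}
Realize the Gaussian vector as $B_1$, for a Brownian motion $B$. On adapted processes $\psi$, use the norm $\|\psi\|^2=E\int_0^1|\psi_t|^2dt$. The Bou\'e-Dupuis formula (\cite{BD}, \cite[Lemma~1]{Chen}) states that, for Lipschitz $F$,
\begin{equation}\label{eq:BD}
\log Ee^{F(B_1)}=\sup_\psi\Big(EF\Big(B_1+\int_0^1\psi_t\,dt\Big)-\tfrac12\|\psi\|^2\Big).
\end{equation}
Let $\chi_F(t)=E(\nabla F(B_1)\mid B_t)$. By the Clark-Ocone formula, $\|\chi_F\|^2=\Var F$. For $F\in\mathcal F_q$, convexity shows that
\[\mathcal R_F(\psi)=EF\Big(B_1+\int_0^1\psi_t\,dt\Big)-\langle\chi_F,\psi\rangle\]
is convex and nonnegative.

Fix $r>0$. Gaussian concentration and the hypothesis give $\log Ee^{\pm rF}=\frac12r^2\|\chi_F\|^2+o(1)$, uniformly on $\mathcal F_q$. With the plus sign, \eqref{eq:BD} yields
\[\mathcal R_F(\psi)\leq\|\psi-r\chi_F\|^2/2r+o(1)\quad\text{for all }\psi.\]
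With the minus sign, it yields a process $\psi'$ with
\[r\mathcal R_F(\psi')+\tfrac12\|\psi'+r\chi_F\|^2=o(1).\]
Therefore, for bounded $\psi$,
\[\mathcal R_F(\psi)\leq\tfrac12\mathcal R_F(\psi')+\tfrac12\mathcal R_F(2\psi-\psi')\leq\|\psi\|^2/r+o(1).\]
As $r$ is arbitrary, $\mathcal R_F\to0$ uniformly on bounded sets and on $\mathcal F_q$. By linearity, $\mathcal R_H\to0$ on bounded sets.

The Lipschitz constant of $H$ is bounded, so its supremum in \eqref{eq:BD} may be restricted to a bounded set. That supremum is then $\frac12\|\chi_H\|^2+o(1)$. The last claim follows by applying this to real multiples of $H$.
\end{proof}

\begin{Proposition}\label{prop:gauss}
Fix $m_0$. Every linear combination of the variables $\xi_m(z)$, for $m\leq m_0$ and $z\in\mathcal K$, whose coefficients have bounded absolute sum is asymptotically Gaussian. Its variance converges to that of the limit along every convergent subsequence.
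\end{Proposition}
\begin{proof}
The $\xi_m(z)$ and the centered versions of $F=q^{-m}\sum_lx_l(a,b)^m$ are related by a triangular matrix that is bounded and has bounded inverse. So we may work with the functions $F$.

Each centered $F$ is asymptotically Gaussian. Indeed, if $\Lambda=\sum_{m\leq m_0}c_m\xi_m$ at a single box, then \eqref{eq:gram} and \eqref{eq:stein} give
\[E(\Lambda e^{\mathrm ir\Lambda})=\mathrm ir\Big(\sum_m mc_m^2\Big)Ee^{\mathrm ir\Lambda}+o(1).\]

Write each $\omega_{rs}$ as half the sum of the squares of two standard Gaussians. Each $G_l(a,b)$ is a maximum of sums of weights, so it is convex in these Gaussians. Moreover,
\[\sum_lx_l^m=\sup_{c_1\geq c_2\geq\cdots\geq0}\ \sum_l\big(mc_l^{m-1}x_l-(m-1)c_l^m\big).\]
By summation by parts, $\sum_lc_l^{m-1}x_l$ is a nonnegative combination of the $G_l$, with coefficients summing to $c_1^{m-1}$. So $F$ is convex. Since the total weight is at most $qx_1$, it has a subgradient of squared length at most $2m^2(x_1/q)^{2m-1}$.

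For a large constant $L$, replace $F$ by its largest $L$-Lipschitz minorant. This function is convex, lies between $0$ and $F$, and equals $F$ when $x_1\leq5q$. The change is thus exponentially small in $L^2$. Now apply Lemma~\ref{lem:convex}.
\end{proof}

\subsection{The Poisson word}
Let $f$ be continuous and supported in the interior of $\mathcal K$. Let $t/q\to\tau_0\in(0,2)$, and define
\[S(t)=\frac1q\sum_zf(z)\mathbf 1_{T_z\leq t},\qquad d\varphi=f\,\frac{\im\Omega}{\pi+\theta}\,d\mathfrak m\quad\text{on }\mathcal C_{\tau_0}.\]
Let $\mathcal S$ be the set of boxes of $\mathcal K$ with $|\gamma_z-t|\leq\log^2q$. For $z\in\mathcal S$ put
\[c_z=-\frac1qf(z)\,Eg'(T_z),\qquad\text{and let}\qquad Y=\sum_{z\in\mathcal S}c_z(T_z-ET_z).\]

Along a row, $\gamma_z$ increases in steps of $\partial_2\tau+O(1/q)$, while $\sigma\to\infty$. So \eqref{eq:local} turns sums along rows into Riemann sums. It follows that the sum of $|c_z|$ over any row is $O(1/q)$, and that
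\begin{equation}\label{eq:weights}
\sum_zc_z\,\delta_z\longrightarrow f\,\frac{|dz_1|}{\partial_2\tau}=f\,\frac{d\mathfrak m}{\partial_1\tau+\partial_2\tau}=d\varphi\quad\text{weakly.}
\end{equation}
Here $\delta_z$ is the unit mass at $z$, and the last equality is \eqref{eq:geometry}.

Call two boxes of $\mathcal S$ {\bf distant} if $|i-i'|>q/\log^2q$. Both partial derivatives of $\tau$ are positive. So, for large $q$, one of two distant boxes lies southwest of the other, and \eqref{eq:pairL} applies to them.

\medskip\noindent\emph{Step 1: $S(t)-ES(t)+Y\to0$ in $L^2$.}
By \eqref{eq:local}, we may discard the boxes outside $\mathcal S$ and replace each remaining indicator by $g(T_z)$. What is left is $q^{-1}\sum_{\mathcal S}f(z)\Delta_z$. Lemma~\ref{lem:indicator} gives, in each row,
\[\sum_j\|\Delta_z\|=O(\sqrt{\log q}),\qquad \sum_j\|P_{\leq M}\Delta_z\|=O\Big(\frac{(\log\log q)^3}{\sqrt{\log q}}\Big).\]
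For the second estimate, use the second bound of the lemma when $|\gamma_z-t|\leq4\sigma\log\log q$, and the first bound otherwise. So the degrees at most $M$ contribute $o(1)$.

For the higher degrees, apply \eqref{eq:contract} to distant pairs and Cauchy-Schwarz to the others. The resulting variance is at most
\[C\log q\,\big(e^{-M/(4\log^2q)}+\log^{-2}q\big)=o(1).\]

\medskip\noindent\emph{Step 2: truncation of $Y$.}
Fix $m_0\geq0$. For distant boxes, \eqref{eq:contract} and Lemma~\ref{lem:fourier} give
\begin{equation}\label{eq:tail}
\big|E(P_{>m_0}T_z\cdot P_{>m_0}T_{z'})\big|\leq C\sum_{m>m_0}\frac{e^{-m|i-i'|/4q}}m+o(1).
\end{equation}
The $o(1)$ accounts for the degrees above $M$, using $\Var T_z=O(\log q)$. After weighting by $|c_zc_{z'}|$, the pairs that are not distant contribute $O(1/\log q)$. Summing over $i$ and $i'$, we obtain for $m_0\geq1$
\begin{equation}\label{eq:trunc}
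\limsup_{q\to\infty}\|Y-Y^{m_0}\|^2\leq\frac C{m_0},\qquad Y^{m_0}:=\sum_{z\in\mathcal S}c_z\sum_{m\leq m_0}\beta_m(z)\xi_m(z).
\end{equation}

\medskip\noindent\emph{Step 3: the joint limit.}
Define $S_r,Y_r,\varphi_r$ as above, with $f=f_r$ and $t=t_r=n_r/q$. By Proposition~\ref{prop:cov} and \eqref{eq:weights},
\begin{equation}\label{eq:poisson}
\Cov(Y_r,Y_s)\longrightarrow\iint\frac1{2\im\Omega\,\im\Omega'}\log\left|\frac{\Omega-\overline{\Omega'}}{\Omega-\Omega'}\right|d\varphi_r(z)\,d\varphi_s(z').
\end{equation}
To justify this when $r\neq s$, note that the two curves are a positive distance apart in $\mathcal K$. When $r=s$, \eqref{eq:tail} with $m_0=0$ shows that pairs within distance $\delta$ contribute $O(\delta\log(1/\delta))+o(1)$.

Proposition~\ref{prop:gauss} applies to every linear combination of the $Y_r^{m_0}$. Let $m_0\to\infty$ in \eqref{eq:trunc} and use Step~1. We conclude that $(S_r(t_r)-ES_r(t_r))_r$ is bounded in $L^2$, and converges to the centered Gaussian vector with covariance \eqref{eq:poisson}.

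\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Fix a real number $s$, and replace $t$ by $t+s$. By \eqref{eq:local}, the weights $c_z$, extended by zero, change by $o(1)$ in total. So $Y^{m_0}$ changes by $o(1)$ in $L^2$. By \eqref{eq:trunc} and Step~1, so does $S-ES$. Also $ES(t+s)-ES(t)\to s\varphi(\mathcal D)$, by the computation in \eqref{eq:weights}. Hence
\begin{equation}\label{eq:shift}
S(t+s)-S(t)\longrightarrow s\,\varphi(\mathcal D)\quad\text{in probability.}
\end{equation}
If $f\geq0$ then $S$ is monotone, so \eqref{eq:shift} is uniform for bounded $s$. Splitting $f$ into its positive and negative parts gives the same for every $f$.

Let $t_r+s_r$ be the arrival time of letter number $n_r$, so that $X_r=S_r(t_r+s_r)$. The vector $(s_r)$ is independent of the word. By the classical central limit theorem, it converges to a centered Gaussian vector with covariance $\min(\tau_r,\tau_s)$. The uniform form of \eqref{eq:shift} gives
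\[S_r(t_r)-ES_r(t_r)=\big(X_r-ES_r(t_r)\big)-s_r\varphi_r(\mathcal D)+o(1)\quad\text{in probability.}\]
The two vectors on the right are independent, so we may divide characteristic functions. Thus $(X_r-ES_r(t_r))_r$ converges to a centered Gaussian vector. Its covariance is \eqref{eq:poisson} minus $\min(\tau_r,\tau_s)\varphi_r(\mathcal D)\varphi_s(\mathcal D)$, which is the formula in the theorem.

It remains to change the centering. Suppose $f_r\geq0$. For large $q$, each of the events $s_r\leq0$ and $s_r\geq0$ has probability at least $\frac13$. By independence and monotonicity, each tail of $X_r-ES_r(t_r)$ is at most three times the corresponding tail of $S_r(t_r)-ES_r(t_r)$. So $X_r-ES_r(t_r)$ is bounded in $L^2$, and its mean tends to $0$. By linearity, the same holds for general $f_r$.\qed

\end{document}
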